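\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title{The two-dimensional urban crime model of Short et al.:\\
Global existence and boundedness for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the urban crime model
\begin{equation}\tag{UC}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot\left(\dfrac uv\nabla v\right)-uv+B_1, & x\in\Omega,\\
v_t=\eta\Delta v-v+uv+B_2, & x\in\Omega,\\
\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0, & x\in\partial\Omega,
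\end{cases}
\end{equation}
on a bounded smooth domain $\Omega\subset\R^2$, with bounded nonnegative sources
$B_1,B_2$. The derivation of the model fixes $\chi=2$. For $\chi=2$ and $\eta=1$, it
has been an open question whether large data generate global classical solutions,
even under radial symmetry.

We show that they do. No smallness, symmetry or convexity is assumed. The result
holds in an explicit parameter region that contains $\eta=1$, $0<\chi<1+\sqrt2$, and
also $\chi=2$, $\eta>5/6$. If $\int_\Omega B_2$ stays away from zero for large times,
then all solutions are bounded and eventually obey a bound that does not depend on
the initial data.

The main step is an inequality of Glaeser type. It controls $u$, viewed as the
divergence of a vector field, by a power of $v$ below the square root, with a constant
that does not involve $\sup u$. This excludes concentration of mass. We derive the
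inequality from a weighted gradient estimate for the adjoint equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, connected, smooth domain. This paper concerns
the system
\begin{equation}\label{E:main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot\left(\dfrac uv\nabla v\right)-uv+B_1(t,x), & x\in\Omega,\\
v_t=\eta\Delta v-v+uv+B_2(t,x), & x\in\Omega,\\
\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0, & x\in\partial\Omega,
\end{cases}
\end{equation}
where $\chi$ and $\eta$ are positive constants.

System \eqref{E:main} was derived by Short, D'Orsogna, Pasour, Tita, Brantingham,
Bertozzi and Chayes \cite{Short08} to describe residential burglary; see also
\cite{Short10}. The function $u$ is the density of offenders and $v$ is the
attractiveness of a location. Burglaries occur at the rate $uv$. Each one removes an
offender and makes the location more attractive. Offenders drift along
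$\chi\nabla\log v$, and the underlying random walk gives the value $\chi=2$. The model
was designed to produce crime hotspots, so a basic question is whether a hotspot in
the plane can collapse in finite time.

Local well-posedness was established in \cite{RB}. Most of the global theory treats
$\eta=1$. In one dimension, global classical solutions were obtained in
\cite{RW22,WWF}. In dimension $N\ge2$, Freitag \cite{Freitag} obtained them for
$\chi<2/N$. In the plane this means $\chi<1$, half of the value in the model. For
$\chi=2$ in the plane, global classical solutions are known under smallness conditions
on the initial data and the sources \cite{AKL,TW}. For large radial data, Winkler
\cite{W19} constructed global renormalized solutions, which were not known to be
smooth for all time. Other large-data results change the equations, for example by
nonlinear diffusion \cite{RW20} or a logistic source \cite{Heihoff}. As far as we know,
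global classical solvability of \eqref{E:main} for large data with $\chi=2$ has remained
open in every planar domain.

The difficulty is visible in the equation for $w=\log v$:
\[
w_t=\eta\Delta w+\eta|\nabla w|^2+u-1+\frac{B_2}{v}.
\]
The potential of the drift is produced at the rate $u$, as in the classical
Keller--Segel system, where large masses can blow up in the plane. The damping $-uv$
is of lower order as long as $v\ll u$. The natural a priori bound is on
$\int_\Omega(u+v)$, and it is invariant under the scaling of the principal terms. Recent
large-data results for taxis systems with a consumed signal, such as \cite{SWY}, rest on
a bounded signal and an entropy. Neither is available for \eqref{E:main}.

Our main estimate resembles one of Chen, Ruau and Shen \cite{CRS}. For the Neumann
problem $\Delta v-v+f=0$ with $f\ge0$, they prove the Glaeser-type inequality
\begin{equation}\label{E:CRS}
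|\nabla v|^2\le C\,v\,\big(\sup_\Omega f-\inf_\Omega f\big)
\end{equation}
(\cite[Lemma 5.2]{CRS}; compare \cite{Glaeser}). They use it to close a comparison
argument for a parabolic--elliptic chemotaxis system. One can read \eqref{E:CRS} as
follows: a vector field whose divergence is essentially the density is bounded by the
square root of the signal. We prove an estimate of this kind for the fully parabolic
system \eqref{E:main}. The field is no longer $\nabla v$, the power of $v$ is smaller
than $1/2$, and the constant is independent of $\sup u$. Together with the bound on
$\int_\Omega v$, this rules out concentration of $u$. A parabolic form of the two-scale
argument behind \eqref{E:CRS} then yields boundedness.

Throughout the paper we assume that
\begin{equation}\label{E:B}
B_1,B_2\in C^1([0,\infty)\times\overline\Omega)\ \text{ are nonnegative and bounded,}
\end{equation}
and that the initial data satisfy
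\begin{equation}\label{E:data}
u_0\in C(\overline\Omega),\qquad v_0\in W^{1,\infty}(\Omega),\qquad
u_0\ge0,\qquad \inf_\Omega v_0>0.
\end{equation}
Then \eqref{E:main} has a unique classical solution $(u,v)$ on a maximal interval
$(0,\Tm)$; see Lemma~\ref{L:local}.

\smallskip
\noindent\textbf{Organization of the paper:} Section~\ref{S:results} contains the
results and remarks on their scope and on the method. The weighted estimate for the
density is proved in Section~\ref{S:weighted}, and the a priori bound in
Section~\ref{S:apriori}. Global existence and boundedness follow in
Section~\ref{S:global}. Appendix~\ref{S:appendix} lists the standard facts that we use.

\section{Statements of the main results and remarks}\label{S:results}

\subsection{Definitions and notation}

We write $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$, $e^{\tau\Delta}$ for the Neumann
heat semigroup, and $B(x,r)$ for an open disk. For a matrix $A$, we put
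$|A|^2=\sum_{i,j}A_{ij}^2$. Our condition on the parameters is
\begin{equation}\label{E:H}\tag{H}
\eta\ge\frac12
\qquad\text{and}\qquad
\chi\big(2\chi+|\eta-1|\big)<2\eta+4\chi\min\{1,\eta\}.
\end{equation}

\begin{definition}
Let $M\ge1$, $0<\ell\le1$ and $\ell<T<\Tm$. The solution $(u,v)$ is
\emph{$M$-controlled on $[T-\ell,T]$} if, at every time in this interval,
\[
\inf_\Omega v\ge\frac1M,\qquad \int_\Omega(u+v)\le M,\qquad
\Norm{B_1}_\infty+\Norm{B_2}_\infty\le M.
\]
\end{definition}

In Sections \ref{S:weighted} and \ref{S:apriori}, the letters $C$ and $c$ denote positive
constants that depend only on $\Omega,\chi,\eta,M$ and $\ell$. Their values may differ
between occurrences.

\subsection{Statements of the main results}

The first theorem is the estimate of Glaeser type.

\begin{theorem}[Weighted estimate for the density]\label{T:weighted}
Assume \eqref{E:H}. There are numbers $s>1$ and $\theta>0$ with $s+2\theta<2$,
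depending only on $\chi$ and $\eta$, such that the following holds whenever $(u,v)$ is
$M$-controlled on $[T-\ell,T]$.
\begin{itemize}
\item[(1)] For every nonnegative $\zeta\in H^1(\Omega)$,
\begin{equation}\label{E:weighted}
\int_\Omega u(T,\cdot)\,\zeta
\le C\int_\Omega\zeta
+C\Big(\int_\Omega v(T,\cdot)^\theta\,|\nabla\zeta|^s\Big)^{1/s}.
\end{equation}
\item[(2)] With $\delta=(2-s-2\theta)/s\in(0,1)$,
\begin{equation}\label{E:morrey}
\int_{\Omega\cap B(x,r)}u(T,\cdot)\le Cr^{\delta}
\qquad\text{for all }x\in\overline\Omega\text{ and }r>0.
\end{equation}
\end{itemize}
Here $C=C(\Omega,\chi,\eta,M,\ell)$.
\end{theorem}

The second theorem turns the mass bound into a pointwise bound.

\begin{theorem}[A priori bound]\label{T:apriori}
Assume \eqref{E:H}. If $(u,v)$ is $M$-controlled on $[T-\ell,T]$, then
\[
\Norm{u(T,\cdot)}_\infty+\Norm{v(T,\cdot)}_{W^{1,\infty}(\Omega)}
\le C(\Omega,\chi,\eta,M,\ell).
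\]
\end{theorem}

The third theorem is the main result.

\begin{theorem}[Global existence and boundedness]\label{T:global}
Assume \eqref{E:H} and \eqref{E:B}. In particular, one may take $\chi=2$ and $\eta=1$.
\begin{itemize}
\item[(1)] For all initial data satisfying \eqref{E:data}, the classical solution of
\eqref{E:main} is global, that is, $\Tm=\infty$.
\item[(2)] If $\liminf_{t\to\infty}\int_\Omega B_2(t,\cdot)>0$, then there is $K>0$,
independent of the initial data, such that every solution satisfies
\[
\limsup_{t\to\infty}\Big(\Norm{u(t,\cdot)}_\infty
+\Norm{v(t,\cdot)}_{W^{1,\infty}(\Omega)}+\Norm{1/v(t,\cdot)}_\infty\Big)\le K.
\]
In particular, $u$ and $v$ are bounded on $[0,\infty)\times\overline\Omega$.
\end{itemize}
\end{theorem}

\subsection{Remarks on the parameter range, the implications, and the method}

\begin{remark}[The parameter range]
\begin{itemize}
\item[(1)] For $\eta=1$, condition \eqref{E:H} reads $\chi<1+\sqrt2$, compared with
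$\chi<1$ in \cite{Freitag}. For $\chi=2$, it reads $\eta>5/6$. It holds for all
$\chi\le2$ when $\eta\ge1$.
\item[(2)] For $\chi=2$ and $\eta=1$, the proof works with $s=21/20$ and $\theta=9/20$.
Then $\delta=1/21$.
\item[(3)] We do not claim that \eqref{E:H} is optimal. Large $\chi$ is not covered.
Neither is $\chi=2$ with $\eta\le5/6$, which includes the small values of $\eta$ that are
common in simulations. We do not settle those cases.
\end{itemize}
\end{remark}

\begin{remark}[Implications]
For $\chi=2$ and $\eta>5/6$, hotspots cannot collapse in finite time, however large the
data and the sources are. If the sources are positive constants, as in \cite{Short08},
then hotspots cannot grow without bound either, and their eventual height is bounded
independently of the initial state.
\end{remark}

\begin{remark}[The method]\label{R:method}
\begin{itemize}
\item[(1)] (Origin of the estimate) This item is motivation and is not used in the
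proofs. Let $\eta=1$, ignore the boundary, and let the vector field $\mathbf m$ solve
\[
\mathbf m_t=\Delta\mathbf m-\chi(\nabla\cdot\mathbf m)\nabla\log v .
\]
Then $\nabla\cdot\mathbf m$ solves the first equation of \eqref{E:main} without its
reaction terms. Put $e=\mathbf m/|\mathbf m|$, $H=\nabla\cdot e$ and
$p=e\cdot\nabla\log v$. In the plane, $H^2\le|\nabla e|^2$. Hence, at a spatial maximum
of $\Phi=\log(|\mathbf m|v^{-\theta})$ with $0<\theta<1$,
\[
\Phi_t\le\theta-\big(H^2+\chi Hp+\theta(1+\chi-\theta)p^2\big).
\]
If $\chi^2\le4\theta(1+\chi-\theta)$, this suggests $|\mathbf m|^2\le Cv^{2\theta}$,
which has the form of \eqref{E:CRS}. Since $v$ has average at most $Cr^{-2}$ on a disk
of radius $r$, the mass in that disk should be at most $Cr^{1-2\theta}$. The square root
in \eqref{E:CRS} is therefore exactly critical. An exponent $\theta<1/2$ is available
when $\chi<1+\sqrt2$. Inequality \eqref{E:weighted} is an integrated, dual version of this
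bound. That version also accommodates the boundary and the case $\eta\ne1$.

\item[(2)] (Related ideas) In the radial case, $|\mathbf m|$ is the cumulated mass divided
by $2\pi r$, and comparison for the cumulated mass goes back to \cite{JL}. Estimating a
density through an adjoint equation is the duality method of reaction--diffusion theory;
see \cite{Pierre}. Powers of $v$ serve as weights in the functionals $\int u^pv^{-r}$ of
\cite{W11}. Here the weight is placed on the gradient of the adjoint solution, and the
computation is of Bernstein type. The optimization over a length scale in
Lemma~\ref{L:gradient} follows the proof of \eqref{E:CRS} in \cite{CRS}.
\end{itemize}
\end{remark}

\section{Weighted estimate for the density and proof of Theorem \ref{T:weighted}}
\label{S:weighted}

We begin with two lemmas. The first is algebraic, and it is the only place where
\eqref{E:H} enters. For $\xi,W\in\R^2$ with $|\xi|\le1$ and a symmetric $2\times2$ matrix
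$A$, define
\begin{equation}\label{E:Q}
\begin{aligned}
Q(\xi,A,W)={}&s\big(|A|^2-(2-s)|A\xi|^2\big)-s\theta(\eta-1)\,W\cdot A\xi\\
&+s\chi\,(\xi\cdot W)\big(\tr A-(2-s)\,\xi\cdot A\xi+\theta\,\xi\cdot W\big)
+\eta\theta(1-\theta)|W|^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:form}
Assume \eqref{E:H}. There are $s>1$ and $\theta>0$ with $s+2\theta<2$, and constants
$c,C>0$ and $\xi_0\in(0,1)$, all depending only on $\chi$ and $\eta$, such that
\begin{equation}\label{E:coercive}
Q(\xi,A,W)\ge c\big(|A|^2+|W|^2\big)-C|W|^2\,\mathbf 1_{\{|\xi|<\xi_0\}}
\qquad\text{for all }|\xi|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The proof has three steps.

\smallskip\noindent\textbf{Step 1.} \emph{Positivity for $|\xi|=1$.}
After a rotation, $\xi=(1,0)$. Write
$A=\left(\begin{smallmatrix}a&b\\ b&h\end{smallmatrix}\right)$ and $W=(p,q)$. Then
\begin{align*}
\frac Qs={}&(s-1)a^2+\big[\chi(s-1)-\theta(\eta-1)\big]ap+h^2+\chi hp
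+\Big[\chi\theta+\frac{\eta\theta(1-\theta)}{s}\Big]p^2\\
&+s\,b^2-\theta(\eta-1)\,bq+\frac{\eta\theta(1-\theta)}{s}\,q^2 .
\end{align*}
We complete the squares in $a$, $h$ and $b$. For $s>1$ and $0<\theta<1$, the form is
positive definite provided that
\begin{gather}
\frac{\big[\chi(s-1)-\theta(\eta-1)\big]^2}{4(s-1)}+\frac{\chi^2}{4}
<\chi\theta+\frac{\eta\theta(1-\theta)}{s},\label{E:cond1}\\
\theta(\eta-1)^2<4\eta(1-\theta).\label{E:cond2}
\end{gather}

\smallskip\noindent\textbf{Step 2.} \emph{Choice of $s$ and $\theta$.}
Suppose first that $\eta=1$. Then \eqref{E:cond2} holds, and \eqref{E:cond1} becomes
\[
\frac{s\chi^2}{4}<\chi\theta+\frac{\theta(1-\theta)}{s}.
\]
At $(s,\theta)=(1,\frac12)$ this is $\chi^2<2\chi+1$, which is \eqref{E:H}. By continuity,
it also holds at some nearby point with $s>1$ and $s+2\theta<2$.

Suppose now that $\eta\neq1$. Put
\[
\theta_*=\frac{\chi}{2\chi+|\eta-1|},\qquad s=s(\theta)=1+\frac{\theta|\eta-1|}{\chi}.
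\]
Then $s>1$ and $s+2\theta=1+\theta/\theta_*$. The first term in \eqref{E:cond1} equals
$0$ if $\eta>1$, and $\chi\theta(1-\eta)$ if $\eta<1$. So \eqref{E:cond1} becomes
\[
\frac{\chi^2}{4}<\chi\theta\min\{1,\eta\}+\frac{\eta\theta(1-\theta)}{s}.
\]
At $\theta=\theta_*$ we have $s=2(1-\theta_*)$, and this inequality is the second part of
\eqref{E:H}. At the same point, \eqref{E:cond2} reads
\begin{equation}\label{E:cond2star}
\chi(\eta-1)^2<4\eta\big(\chi+|\eta-1|\big).
\end{equation}
By \eqref{E:H}, $2\chi^2+\chi|\eta-1|<4\chi+2+2|\eta-1|$, which forces $\chi<3$. Also
$|\eta-1|\le\eta$, because $\eta\ge\frac12$. Hence $\chi(\eta-1)^2\le3\eta|\eta-1|$, and
\eqref{E:cond2star} holds. By continuity, \eqref{E:cond1} and \eqref{E:cond2} hold for
some $\theta$ slightly smaller than $\theta_*$. For this $\theta$ we have $s+2\theta<2$.

\smallskip\noindent\textbf{Step 3.} \emph{General $\xi$.}
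By Step 1 and compactness, there are $c>0$ and $\xi_0\in(0,1)$ such that
$Q\ge c(|A|^2+|W|^2)$ for $\xi_0\le|\xi|\le1$. For every $|\xi|\le1$, we have
$|A\xi|\le|A|$, and therefore
\[
Q\ge s(s-1)|A|^2-C|A||W|\ge\tfrac12s(s-1)|A|^2-C|W|^2 .
\]
These two bounds give \eqref{E:coercive}, after adjusting $c$ and $C$.
\end{proof}

From now on, $s$ and $\theta$ are fixed as in Lemma~\ref{L:form}. Note that $1<s<2$ and
$0<\theta<\frac12$. Let $(u,v)$ be $M$-controlled on $I=[T-\ell,T]$, and put
\[
W=\nabla\log v .
\]
Let $\zeta\in C^\infty(\overline\Omega)$ be nonnegative with $\partial_n\zeta=0$ on
$\partial\Omega$. Consider the adjoint problem
\begin{equation}\label{E:adjoint}
g_t+\Delta g+\chi W\cdot\nabla g=0\ \text{ in }I\times\Omega,\qquad
\partial_ng=0\ \text{ on }I\times\partial\Omega,\qquad g(T,\cdot)=\zeta .
\end{equation}
By Lemma~\ref{L:adjoint}, it has a nonnegative solution
$g\in C^{1,2}(I\times\overline\Omega)$, and $D^3g$ and $\nabla g_t$ are continuous on
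$[T-\ell,T)\times\overline\Omega$. The second lemma is a gradient estimate for $g$ whose
constant does not depend on any norm of $W$.

\begin{lemma}[Weighted gradient estimate]\label{L:dual}
Let $E=\int_\Omega v(T,\cdot)^\theta|\nabla\zeta|^s$. Then
\begin{equation}\label{E:dual}
\sup_{t\in I}\int_\Omega|\nabla g|^s
+\int_I\!\int_\Omega|\nabla g|^s|W|^2
+\int_I\Norm{\nabla g}_{3s}^s\,dt\le CE .
\end{equation}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, put
\[
\rho=\big(|\nabla g|^2+\varepsilon^2\big)^{1/2},\qquad \phi=\rho^s,\qquad
\xi=\frac{\nabla g}{\rho},\qquad A=\frac{D^2g}{\rho},\qquad \psi=v^\theta .
\]
Then $|\xi|<1$, and
\begin{equation}\label{E:grads}
\nabla\rho=\rho A\xi,\qquad \nabla\phi=s\phi A\xi,\qquad \nabla\psi=\theta\psi W .
\end{equation}
The constants below do not depend on $\varepsilon$.

\smallskip\noindent\textbf{Step 1.} \emph{Pointwise relations.}
We differentiate \eqref{E:adjoint} in $x$ and take the scalar product with $\nabla g$:
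\[
-\partial_t\frac{\rho^2}{2}=\Delta\frac{\rho^2}{2}-|D^2g|^2
+\chi\nabla g\cdot\nabla(W\cdot\nabla g).
\]
Since $\Delta\phi=s\rho^{s-2}\Delta(\rho^2/2)-s(2-s)\rho^{s-2}|\nabla\rho|^2$, this gives
\begin{equation}\label{E:phi}
-\phi_t=\Delta\phi-s\phi\big(|A|^2-(2-s)|A\xi|^2\big)
+s\chi\rho^{s-2}\nabla g\cdot\nabla(W\cdot\nabla g).
\end{equation}
The second equation of \eqref{E:main} yields
\[
\psi_t=\eta\Delta\psi+\eta\theta(1-\theta)\psi|W|^2+\theta\psi\Big(u-1+\frac{B_2}{v}\Big).
\]
As $u\ge0$ and $B_2\ge0$, it follows that
\begin{equation}\label{E:psi}
-\psi_t\le-\eta\Delta\psi-\eta\theta(1-\theta)\psi|W|^2+\theta\psi .
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{Integration.}
Multiply \eqref{E:phi} by $\psi$ and \eqref{E:psi} by $\phi$, add, and integrate over
$\Omega$. By $\partial_n\psi=0$ and \eqref{E:grads}, the Laplacians contribute
\[
\int_\Omega\psi\Delta\phi-\eta\int_\Omega\phi\Delta\psi
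=s\theta(\eta-1)\int_\Omega\psi\phi\,W\cdot A\xi+\int_{\partial\Omega}\psi\,\partial_n\phi .
\]
In the drift term we integrate by parts. There is no boundary term because
$\partial_ng=0$. We have $W\cdot\nabla g=\rho\,\xi\cdot W$ and
\[
\nabla\cdot\big(\psi\rho^{s-2}\nabla g\big)
=\psi\rho^{s-1}\big(\tr A-(2-s)\,\xi\cdot A\xi+\theta\,\xi\cdot W\big).
\]
Therefore
\[
s\chi\int_\Omega\psi\rho^{s-2}\nabla g\cdot\nabla(W\cdot\nabla g)
=-s\chi\int_\Omega\psi\phi\,(\xi\cdot W)
\big(\tr A-(2-s)\,\xi\cdot A\xi+\theta\,\xi\cdot W\big).
\]
Collecting terms and comparing with \eqref{E:Q}, we obtain, for $T-\ell<t<T$,
\begin{equation}\label{E:identity}
-\frac{d}{dt}\int_\Omega\psi\phi+\int_\Omega\psi\phi\,Q(\xi,A,W)
\le\theta\int_\Omega\psi\phi+\int_{\partial\Omega}\psi\,\partial_n\phi .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{Coercivity and the boundary term.}
Where $|\xi|<\xi_0$, we have $\rho\le\varepsilon(1-\xi_0^2)^{-1/2}$, and hence
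$\phi\le C\varepsilon^s$. So Lemma~\ref{L:form} gives
\begin{equation}\label{E:Qlower}
\phi\,Q(\xi,A,W)\ge c\,\phi\big(|A|^2+|W|^2\big)-C\varepsilon^s|W|^2 .
\end{equation}
On $\partial\Omega$, the vector $\nabla g$ is tangential. Differentiating
$\nabla g\cdot n=0$ in this direction shows that $\partial_n|\nabla g|^2\le C|\nabla g|^2$,
where $C$ depends only on the curvature of $\partial\Omega$. Thus $\partial_n\phi\le C\phi$.
By the trace inequality in $W^{1,1}(\Omega)$, \eqref{E:grads} and Young's inequality,
\begin{equation}\label{E:boundary}
\int_{\partial\Omega}\psi\,\partial_n\phi
\le C\int_\Omega\psi\phi\big(1+|A|+|W|\big)
\le\frac c2\int_\Omega\psi\phi\big(|A|^2+|W|^2\big)+C\int_\Omega\psi\phi ,
\end{equation}
with $c$ as in \eqref{E:Qlower}. Combining \eqref{E:identity}--\eqref{E:boundary}, we get
\[
-\frac{d}{dt}\int_\Omega\psi\phi+\frac c2\int_\Omega\psi\phi\big(|A|^2+|W|^2\big)
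\le C\int_\Omega\psi\phi+C\varepsilon^s\int_\Omega\psi|W|^2 .
\]

\smallskip\noindent\textbf{Step 4.} \emph{Conclusion.}
We apply Gr\"onwall's inequality backward from $T$, and then use $\psi\ge M^{-\theta}$.
This gives
\begin{equation}\label{E:gronwall}
\sup_{t\in I}\int_\Omega\phi+\int_I\!\int_\Omega\phi\big(|A|^2+|W|^2\big)\le CE_\varepsilon,
\qquad
E_\varepsilon:=\int_\Omega(\psi\phi)(T,\cdot)+\varepsilon^s\int_I\!\int_\Omega\psi|W|^2 .
\end{equation}
By \eqref{E:grads}, $|\nabla\sqrt\phi|^2\le\phi|A|^2$. Since
$H^1(\Omega)\hookrightarrow L^6(\Omega)$,
\[
\Norm{\nabla g}_{3s}^s\le\big\|\sqrt\phi\big\|_6^2\le C\int_\Omega\phi\big(1+|A|^2\big).
\]
Also $|\nabla g|^s\le\phi$. So the left-hand side of \eqref{E:dual} is at most
$CE_\varepsilon$. The solution is classical on the compact set $I\times\overline\Omega$,
so $\int_I\int_\Omega\psi|W|^2$ is finite. Hence $E_\varepsilon\to E$ as
$\varepsilon\to0$, and \eqref{E:dual} follows.
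\end{proof}

\subsection{Proof of Theorem \ref{T:weighted}(1)}

\begin{proof}[Proof of Theorem \ref{T:weighted}(1)]
Both sides of \eqref{E:weighted} are continuous in $\zeta\in H^1(\Omega)$, and
$e^{\tau\Delta}\zeta\to\zeta$ in $H^1(\Omega)$ as $\tau\to0$. We may therefore assume that
$\zeta$ is smooth and nonnegative with $\partial_n\zeta=0$. Let $g$ solve
\eqref{E:adjoint}, and let $E$ be as in Lemma~\ref{L:dual}.

First we bound the integral of $g$. By \eqref{E:adjoint},
$-\frac{d}{dt}\int_\Omega g=\chi\int_\Omega W\cdot\nabla g$. Since $0<2-s<s$, H\"older's
inequality and \eqref{E:dual} give
\[
\int_I\!\int_\Omega|W||\nabla g|
\le\Big(\int_I\!\int_\Omega|\nabla g|^s|W|^2\Big)^{\frac12}
\Big(\int_I\!\int_\Omega|\nabla g|^{2-s}\Big)^{\frac12}
\le CE^{\frac12}E^{\frac{2-s}{2s}}=CE^{1/s}.
\]
Consequently,
\begin{equation}\label{E:mean}
\int_\Omega g(t,\cdot)\le\int_\Omega\zeta+CE^{1/s}\qquad\text{for all }t\in I .
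\end{equation}

Next, by \eqref{E:dual}, there is $t_*\in I$ with
$\Norm{\nabla g(t_*,\cdot)}_{3s}\le CE^{1/s}$. Since $3s>2$ and $g\ge0$, the Sobolev and
Poincar\'e inequalities together with \eqref{E:mean} yield
\begin{equation}\label{E:supg}
\Norm{g(t_*,\cdot)}_\infty
\le C\big(\Norm{g(t_*,\cdot)}_1+\Norm{\nabla g(t_*,\cdot)}_{3s}\big)
\le C\int_\Omega\zeta+CE^{1/s}.
\end{equation}

Finally, by \eqref{E:main}, \eqref{E:adjoint} and the boundary conditions,
\[
\frac{d}{dt}\int_\Omega ug
=\int_\Omega u\big(g_t+\Delta g+\chi W\cdot\nabla g\big)+\int_\Omega(B_1-uv)g
\le M\int_\Omega g .
\]
Integrating over $[t_*,T]$ and using $\int_\Omega u\le M$, we find
\[
\int_\Omega u(T,\cdot)\,\zeta\le M\Norm{g(t_*,\cdot)}_\infty+M\int_{t_*}^T\!\int_\Omega g .
\]
Now \eqref{E:weighted} follows from \eqref{E:mean} and \eqref{E:supg}.
\end{proof}

\subsection{Proof of Theorem \ref{T:weighted}(2)}

\begin{proof}[Proof of Theorem \ref{T:weighted}(2)]
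For $r\ge1$, \eqref{E:morrey} follows from $\int_\Omega u\le M$. Let $r<1$. Choose a
Lipschitz function $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le1/r$ that equals $1$
on $B(x,r)$ and vanishes outside $B(x,2r)$. Then $\int_\Omega\zeta\le4\pi r^2$. By
H\"older's inequality and $\int_\Omega v\le M$,
\[
\int_\Omega v^\theta|\nabla\zeta|^s
\le r^{-s}M^\theta(4\pi r^2)^{1-\theta}\le Cr^{2-s-2\theta}=Cr^{s\delta}.
\]
Inserting these bounds into \eqref{E:weighted} proves \eqref{E:morrey}.
\end{proof}

\section{A priori bounds and proof of Theorem \ref{T:apriori}}\label{S:apriori}

We first record a two-scale gradient bound for the second equation. It is the parabolic
counterpart of the intermediate estimate in the proof of \cite[Lemma 5.2]{CRS}.

\begin{lemma}[Two-scale gradient bound]\label{L:gradient}
Let $0<r\le1$ and $r^2<t<\Tm$. Suppose that $v\le V$, $u\le\Lambda$ and $B_2\le M$ on
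$[t-r^2,t]\times\Omega$. Then
\[
\Norm{\nabla v(t,\cdot)}_\infty\le C\Big(\frac Vr+r\,(\Lambda V+M)\Big),
\]
where $C$ depends only on $\Omega$ and $\eta$.
\end{lemma}

\begin{proof}
For $0<h<t$, Duhamel's formula gives
\begin{equation}\label{E:duhamel-v}
v(t,\cdot)=e^{-h}e^{\eta h\Delta}v(t-h,\cdot)
+\int_0^he^{-\sigma}e^{\eta\sigma\Delta}(uv+B_2)(t-\sigma,\cdot)\,d\sigma .
\end{equation}
Take $h=r^2$ and apply \eqref{E:grad-semigroup} with $p=\infty$ to both terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:apriori}]
Put $t_1=T-2\ell/3$ and $t_2=T-\ell/3$.

\smallskip\noindent\textbf{Step 1.} \emph{Heat averages of $u$.}
For $t\in[t_1,T]$, the solution is $M$-controlled on $[t-\ell/3,t]$. So \eqref{E:morrey}
holds at time $t$. We split $\Omega$ into the sets
$\{y:k\sqrt\tau\le|x-y|<(k+1)\sqrt\tau\}$, $k=0,1,2,\dots$, and use \eqref{E:gauss}. For
$t\in[t_1,T]$ and $0<\tau\le1+\eta$, this gives
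\begin{equation}\label{E:heat-u}
\Norm{e^{\tau\Delta}u(t,\cdot)}_\infty
\le\frac C\tau\sum_{k\ge0}e^{-ck^2}\big((k+1)\sqrt\tau\big)^\delta
\le C\tau^{-1+\delta/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{A bound for $v$.}
Let $N_1$ be the maximum of $(t-t_1)\Norm{v(t,\cdot)}_\infty$ over $[t_1,T]$, and let $t$
be a time at which it is attained. Put $d=t-t_1\in(0,1]$ and $V=N_1/d$. By maximality,
$v\le2V$ on $[t-d/2,t]\times\Omega$. We use \eqref{E:duhamel-v} with $h=\kappa d$, where
$0<\kappa\le\frac12$. By \eqref{E:gauss}, $\int_\Omega v\le M$ and \eqref{E:heat-u},
\[
V\le\frac{C}{\kappa d}+2V\int_0^{\kappa d}C\sigma^{-1+\delta/2}\,d\sigma+M
\le\frac{C}{\kappa d}+C\kappa^{\delta/2}V+M ,
\]
with $C$ independent of $\kappa$. Fix $\kappa$ so that $C\kappa^{\delta/2}\le\frac12$. Then
$N_1=dV\le C$, and hence
\begin{equation}\label{E:v-bound}
v\le C\qquad\text{on }[t_2,T]\times\Omega .
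\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{A bound for $u$.}
Let $N_2$ be the maximum of $(t-t_2)\Norm{u(t,\cdot)}_\infty$ over $[t_2,T]$. We claim
that $N_2\le C$, and we may assume that $N_2\ge4$. Let $t$ be a time at which the maximum
is attained. Put $d=t-t_2\in(0,1]$ and $\Lambda=N_2/d=\Norm{u(t,\cdot)}_\infty$. Then
$\Lambda\ge4$ and $2/\Lambda\le d/2$. By maximality, $u\le2\Lambda$ on
$[t-2/\Lambda,t]\times\Omega$.

We apply Lemma~\ref{L:gradient} with $r=\Lambda^{-1/2}$, the choice that balances its two
terms. In view of \eqref{E:v-bound} and $v\ge1/M$, we obtain
\begin{equation}\label{E:parabolic-glaeser}
|\nabla\log v|^2\le C\Lambda\qquad\text{on }[t-1/\Lambda,t]\times\Omega .
\end{equation}
Let $h=\kappa/\Lambda$ with $0<\kappa\le1$. Since $-uv+B_1\le M$, Duhamel's formula gives
\[
u(t,\cdot)\le e^{h\Delta}u(t-h,\cdot)
-\chi\int_0^he^{\sigma\Delta}\nabla\cdot(u\nabla\log v)(t-\sigma,\cdot)\,d\sigma+Mh .
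\]
By \eqref{E:heat-u}, \eqref{E:div-semigroup} and \eqref{E:parabolic-glaeser},
\[
\Lambda\le Ch^{-1+\delta/2}+C\sqrt h\,\Lambda^{3/2}+M
=C\Big(\frac\Lambda\kappa\Big)^{1-\delta/2}+C\sqrt\kappa\,\Lambda+M ,
\]
with $C$ independent of $\kappa$. Fix $\kappa$ so that $C\sqrt\kappa\le\frac12$. Because
$\delta>0$, it follows that $\Lambda\le C$. Thus $N_2\le\Lambda\le C$, as claimed.

\smallskip\noindent\textbf{Step 4.} \emph{Conclusion.}
By Step 3, $u\le C$ on $[T-\ell/6,T]\times\Omega$. Together with \eqref{E:v-bound} and
Lemma~\ref{L:gradient} with $r^2=\ell/6$, this bounds $\Norm{u(T,\cdot)}_\infty$,
$\Norm{v(T,\cdot)}_\infty$ and $\Norm{\nabla v(T,\cdot)}_\infty$.
\end{proof}

\section{Global existence and boundedness and proof of Theorem \ref{T:global}}
\label{S:global}

\subsection{Proof of Theorem \ref{T:global}(1)}

\begin{proof}[Proof of Theorem \ref{T:global}(1)]
Suppose that $\Tm<\infty$. By Lemma~\ref{L:local}, $v\ge e^{-\Tm}\inf_\Omega v_0$. Adding
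the two equations and integrating, we get
\[
\frac{d}{dt}\int_\Omega(u+v)=-\int_\Omega v+\int_\Omega(B_1+B_2).
\]
So $\int_\Omega(u+v)$ is bounded on $(0,\Tm)$. Put $\ell=\min\{1,\Tm/4\}$. Then there is a
single $M$ such that the solution is $M$-controlled on $[T-\ell,T]$ for every
$T\in(\Tm/2,\Tm)$. By Theorem~\ref{T:apriori}, the quantity
$\Norm{u(T,\cdot)}_\infty+\Norm{v(T,\cdot)}_{W^{1,\infty}(\Omega)}$ stays bounded as
$T\to\Tm$. This contradicts \eqref{E:criterion}.
\end{proof}

\subsection{Proof of Theorem \ref{T:global}(2)}

\begin{proof}[Proof of Theorem \ref{T:global}(2)]
Choose $b>0$ and $t_B>0$ such that $\int_\Omega B_2(t,\cdot)\ge b$ for $t\ge t_B$. The
Neumann heat kernel has a positive minimum $k_0$ on
$[\eta/2,\eta]\times\overline\Omega\times\overline\Omega$. By \eqref{E:duhamel-v} with
$h=1$,
\[
v(t,\cdot)\ge\int_{1/2}^1e^{-\sigma}e^{\eta\sigma\Delta}B_2(t-\sigma,\cdot)\,d\sigma
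\ge v_*:=\frac{k_0b}{2e}\qquad\text{for }t\ge t_B+1 .
\]
For these times, $y(t)=\int_\Omega(2u+v)$ satisfies
\[
y'=-\int_\Omega uv-\int_\Omega v+\int_\Omega(2B_1+B_2)
\le-\min\Big\{\frac{v_*}{2},1\Big\}\,y+|\Omega|\sup(2B_1+B_2).
\]
Hence $\limsup_{t\to\infty}y(t)$ is bounded by a constant that does not depend on the
initial data. Therefore there is $M$, independent of the initial data, such that each
solution is $M$-controlled on $[T-1,T]$ for all sufficiently large $T$.
Theorem~\ref{T:apriori} and the bound $v\ge v_*$ give the asserted estimate. On bounded
time intervals, $u$ and $v$ are bounded by continuity.
\end{proof}

\appendix

\section{Local solutions and the Neumann heat semigroup}\label{S:appendix}

The three lemmas below are standard.

\begin{lemma}[Local existence]\label{L:local}
Assume \eqref{E:B} and \eqref{E:data}. There are $\Tm\in(0,\infty]$ and a unique solution
of \eqref{E:main} with initial value $(u_0,v_0)$ such that
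\[
u,v\in C([0,\Tm)\times\overline\Omega)\cap C^{1,2}((0,\Tm)\times\overline\Omega),
\qquad v\in L^\infty_{\rm loc}([0,\Tm);W^{1,4}(\Omega)).
\]
It satisfies $u\ge0$ and $v(t,\cdot)\ge e^{-t}\inf_\Omega v_0$. If $\Tm<\infty$, then
\begin{equation}\label{E:criterion}
\limsup_{t\to\Tm}\Big(\Norm{u(t,\cdot)}_\infty
+\Norm{v(t,\cdot)}_{W^{1,\infty}(\Omega)}\Big)=\infty .
\end{equation}
\end{lemma}

\begin{proof}
This is \cite[Lemma 3.1]{BBTW}, whose proof is unaffected by the constant $\eta$. That
lemma requires a nonsingular sensitivity. On a given interval $[0,T]$, replace $\chi/v$ by
a smooth function that agrees with it for $v\ge\frac12e^{-T}\inf_\Omega v_0$. Since
$v_t\ge\eta\Delta v-v$, the comparison principle gives
$v(t,\cdot)\ge e^{-t}\inf_\Omega v_0$. So the replacement does not change the solution on
$[0,T]$.
\end{proof}

\begin{lemma}[The adjoint problem]\label{L:adjoint}
Let $I=[T-\ell,T]\subset(0,\Tm)$, and let $\zeta\in C^\infty(\overline\Omega)$ be nonnegative
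with $\partial_n\zeta=0$. Then \eqref{E:adjoint} has a nonnegative solution
$g\in C^{1,2}(I\times\overline\Omega)$. Moreover, $D^3g$ and $\nabla g_t$ are continuous on
$[T-\ell,T)\times\overline\Omega$.
\end{lemma}

\begin{proof}
We use the Schauder theory for the Neumann problem
\cite[Chapter IV, Theorem 5.3]{LSU}. Fix $a\in(0,1)$. The source $uv+B_2$ is $C^1$ for
$t>0$, so $v\in C^{1+a/2,2+a}(I\times\overline\Omega)$. Hence
$W\in C^{(1+a)/2,1+a}(I\times\overline\Omega)$. After reversing time, the same theorem gives
a solution $g\in C^{1+a/2,2+a}(I\times\overline\Omega)$, which is nonnegative by the maximum
principle. Applying the theorem to the product of $g$ with a smooth function of $t$ that
vanishes near $T$, we see that $g$ is of class $C^{(3+a)/2,3+a}$ for $t<T$.
\end{proof}

\begin{lemma}[Heat semigroup estimates]\label{L:semigroup}
The Neumann heat kernel $G$ of $\Omega$ is continuous and positive on
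$(0,\infty)\times\overline\Omega\times\overline\Omega$. There are $C,c>0$, depending only on
$\Omega$ and $\eta$, such that, for $0<\tau\le1+\eta$,
\begin{align}
G(\tau,x,y)&\le C\tau^{-1}e^{-c|x-y|^2/\tau},\label{E:gauss}\\
\Norm{\nabla e^{\tau\Delta}f}_p&\le C\tau^{-1/2}\Norm{f}_p
\qquad\text{for }p\in\{1,\infty\},\label{E:grad-semigroup}\\
\Norm{e^{\tau\Delta}\nabla\cdot F}_\infty&\le C\tau^{-1/2}\Norm{F}_\infty
\qquad\text{for }F\in C^1(\overline\Omega;\R^2)\text{ with }F\cdot n=0
\text{ on }\partial\Omega .\label{E:div-semigroup}
\end{align}
\end{lemma}

\begin{proof}
Positivity follows from the strong maximum principle and Hopf's lemma. For
\eqref{E:gauss}, see \cite[Theorem 3.2.9]{Davies}. For \eqref{E:grad-semigroup}, see
\cite[Lemma 1.3(ii)]{W10}. Estimate \eqref{E:div-semigroup} follows from
\eqref{E:grad-semigroup} with $p=1$ and the identity
$\int_\Omega f\,e^{\tau\Delta}\nabla\cdot F=-\int_\Omega F\cdot\nabla e^{\tau\Delta}f$.
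\end{proof}

\end{document}
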